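\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\GG}{\G_1\backslash\G}
\newcommand{\GH}{\G\backslash\HH}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\mean}[1]{\langle #1\rangle}

\title[Normal distribution of modular symbols]{A short proof of the normal distribution of modular symbols for compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67, 11F72, 60F05}

\begin{document}

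\begin{abstract}
We give a short proof of Risager's theorem that the modular symbols of a cocompact Fuchsian group, ordered by distance from a closed geodesic, are asymptotically normal. The characteristic function is obtained from an ordinary differential equation for averages over the curves equidistant from the geodesic. No Eisenstein series, perturbation theory or complex integration is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G\subset\operatorname{PSL}_2(\R)$ be a cocompact discrete group, possibly with torsion, acting on the upper half plane $\HH$. A $\G$-invariant holomorphic 1-form $f(z)\,dz$ has periods, or modular symbols,
\[
P(\g)=\int_{z_0}^{\g z_0}f(z)\,dz,\qquad \g\in\G .
\]
They do not depend on $z_0$, and $P:\G\to\C$ is a homomorphism. This note concerns the statistics of its values.

For groups with cusps, Petridis and Risager \cite{PR04} proved a Gaussian law by means of Goldfeld's twisted Eisenstein series \cite{Gol}. Risager \cite{Ris} then treated the compact case, with a closed geodesic in the role of the cusp. He continues a family of twisted hyperbolic Eisenstein series meromorphically, finds their leading poles, bounds them on vertical lines, and computes all moments by contour integration. The method of moments was later applied to other orderings \cite{PR09,PR18}.

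The simplest earlier approach known to us is that of Constantinescu \cite{Con}, written for quotients with cusps. It avoids moments and gives a rate of convergence. It still requires the continuation of twisted series, perturbation theory for the lowest eigenvalue of the twisted Laplacian, and a passage from Dirichlet series to partial sums. There are also dynamical proofs of related laws, which rest on symbolic codings; see \cite{LS,KL} for congruence groups and \cite{GTT} for the ordering by word length. Our aim is to prove Risager's theorem without any of these tools. The only spectral input is the eigenfunction expansion of a smooth function on $\GH$.

The setting is that of \cite{Ris}. Let $\G_1$ be the group generated by a hyperbolic element $\g_1\in\G$, conjugated so that $\g_1z=\mu z$ with $\mu>1$. Put $\ell=\log\mu$, let $dv=y^{-2}dx\,dy$, and let $V$ be the area of $\GH$. Throughout we assume that
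\begin{equation}\label{hyp}
P(\g_1)=0,\qquad \int_{\GH}y^2\abs{f(z)}^2\,dv=1 .
\end{equation}
For $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ put
\[
H(\g)=\sqrt{(a^2+b^2)(c^2+d^2)},\qquad
[\g,f]=\sqrt{\frac{V}{2\log H(\g)}}\;P(\g),
\]
with $[\g,f]=0$ if $H(\g)=1$. Both depend only on the coset $\G_1\g$. Let $(\GG)^T$ be the finite set of cosets with $H(\g)\le T$.

\begin{introtheorem}[Risager]\label{A}
For every rectangle $B\subset\C$,
\[
\lim_{T\to\infty}\frac{\#\{\g\in(\GG)^T:[\g,f]\in B\}}{\#(\GG)^T}
=\frac1{2\pi}\int_Be^{-(x^2+y^2)/2}\,dx\,dy .
\]
\end{introtheorem}

For the harmonic form $\alpha=\Re(f(z)\,dz)$, the normalized period is $[\g,\alpha]=\Re[\g,f]$.

\begin{introtheorem}[Risager]\label{B}
For every interval $J\subset\R$,
\[
\lim_{T\to\infty}\frac{\#\{\g\in(\GG)^T:[\g,\alpha]\in J\}}{\#(\GG)^T}
=\frac1{\sqrt{2\pi}}\int_Je^{-x^2/2}\,dx .
\]
\end{introtheorem}

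Both theorems follow from one asymptotic formula. Let $\rho(z)$ be the hyperbolic distance from $z$ to the imaginary axis.

\begin{introtheorem}\label{C}
For all $w\in\HH$ and $\tau\in\C$,
\[
\lim_{R\to\infty}e^{-R}\sum_{\substack{\g\in\GG\\ \rho(\g w)\le R}}
\exp\left(\frac{i\,\Re(\bar\tau P(\g))}{\sqrt R}\right)
=\frac{\ell}{V}\,e^{-\abs\tau^2/V}.
\]
\end{introtheorem}

The idea is to interpolate the numbers $\Re(\bar\tau P(\g))$ by a harmonic function $u$ on $\HH$. Then
\[
\Delta e^{i\e u}=-\e^2\abs{\nabla u}^2e^{i\e u}.
\]
Let $m(r)$ be the average of $e^{i\e u}$ over the curves $\rho=r$. If we may replace the automorphic function $\abs{\nabla u}^2$ by its mean value $\kappa$, then $m''+m'\approx-\kappa\e^2m$, and so $m(r)\approx e^{-\kappa\e^2r}$. This is the Gaussian. The replacement is justified by Lemma \ref{decor}, which comes from the same differential equation. That lemma also takes us from integrals to sums over the orbit.

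The ingredients have well-known precedents. The case $\tau=0$ of Theorem \ref{C}, and the differential equation for averages of an eigenfunction over equidistant curves, are due to Huber \cite{Hub56,Hub98}; see also \cite{CP}. Deriving decay from a constant coefficient equation with a small forcing term is Ratner's method \cite{Rat}, which Corso and Ravotti \cite{CR} applied to large circles. Counting orbit points with a bump function follows \cite{DRS,EM}. The role of $\abs{\nabla u}^2$ as a variance is familiar from Makarov's work on Bloch functions \cite{Mak} and from the Brownian approach to geodesic windings \cite{LJ}. Proving normality through an approximate differential equation for the characteristic function goes back to Stein and Tikhomirov \cite{Tik}. Our contribution is to apply Huber's equation to an eigenfunction multiplied by $e^{i\e u}$, and to observe that this suffices for the whole theorem.

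Like the theorems of \cite{Ris} stated above, our results carry no rate of convergence. The auxiliary results of that paper, on Eisenstein series, moments and the remainder in the counting problem, are neither used nor reproved.

\section{Eigenfunctions of the automorphic Laplacian}\label{spectral}

We write $\Delta=y^2(\partial_x^2+\partial_y^2)$ for the Laplacian and $\nabla$ for the hyperbolic gradient, so that $\abs{\nabla g}^2=y^2(\abs{g_x}^2+\abs{g_y}^2)$. A function on $\HH$ is automorphic if it is $\G$-invariant. If $\psi$ is smooth and automorphic, then $\psi$ and $\abs{\nabla\psi}$ are bounded, and we put
\[
\mean\psi=\frac1V\int_{\GH}\psi\,dv .
\]

We use the spectral theorem in the following standard form (see \cite[\S2.3]{Bump}). The space $L^2(\GH)$ has an orthonormal basis of smooth automorphic functions $\psi_0,\psi_1,\dots$, where $\psi_0$ is constant and
\[
\Delta\psi_j=-\lambda_j\psi_j,\qquad\lambda_j>0,\qquad\mean{\psi_j}=0\qquad(j\ge1).
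\]
The expansion of a smooth automorphic function in this basis converges uniformly. Indeed, the partial sums and their Laplacians converge in $L^2$. Moreover $\sup\abs\phi\le C(\|\phi\|_2+\|\Delta\phi\|_2)$ for smooth automorphic $\phi$, by the interior elliptic estimate and Sobolev's inequality on a disc containing a fundamental domain.

\section{Averages over equidistant curves}

Introduce coordinates $(t,r)\in\R^2$ on $\HH$ by $z=e^t(\tanh r+i/\cosh r)$. The metric becomes $dr^2+\cosh^2r\,dt^2$. Hence
\[
dv=\cosh r\,dr\,dt,\qquad
\Delta=\partial_r^2+\tanh r\,\partial_r+\frac{\partial_t^2}{\cosh^2r},
\]
and $\rho(z)=\abs r$. In particular
\begin{equation}\label{cosh}
\cosh\rho(z)=\abs z/\Im z .
\end{equation}
The element $\g_1$ acts by $t\mapsto t+\ell$. Thus the collar
\[
C_R=\{z\in\G_1\backslash\HH:\rho(z)\le R\}
\]
is compact, and only finitely many cosets $\G_1\g$ have $\g w\in C_R$ for a given $w$.

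For a smooth $\G_1$-invariant function $g$ and $r\ge0$, define the average
\[
A_r(g)=\frac1{2\ell}\int_0^\ell\bigl(g(t,r)+g(t,-r)\bigr)\,dt .
\]
Then $\abs{A_r(g)}\le\sup\abs g$, and
\begin{equation}\label{collar}
\int_{C_R}g\,dv=2\ell\int_0^RA_r(g)\cosh r\,dr .
\end{equation}

\begin{lemma}\label{ode}
Let $g$ be smooth and $\G_1$-invariant, with $\abs{\nabla g}\le L$. Then $m(r)=A_r(g)$ satisfies
\[
\abs{m'(r)}\le L,\qquad
\abs{m''(r)+m'(r)-A_r(\Delta g)}\le2Le^{-2r}.
\]
\end{lemma}

\begin{proof}
The first bound holds because $\partial_r$ is a unit vector field. When we average $\Delta g$, the term containing $\partial_t^2$ vanishes by periodicity. As $\tanh$ is odd, what remains is $A_r(\Delta g)=m''+m'\tanh r$. Finally, $0\le1-\tanh r\le2e^{-2r}$.
\end{proof}

\section{Averages twisted with modular symbols}

Fix $w\in\HH$ and $\tau\in\C$, allowing $\tau=0$, and consider the harmonic function
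\[
u(z)=\Re\left(\bar\tau\int_w^zf(\zeta)\,d\zeta\right).
\]
It satisfies $u(w)=0$ and $u(\g z)=u(z)+\Re(\bar\tau P(\g))$. By \eqref{hyp} it is $\G_1$-invariant. The function
\[
q=\abs{\nabla u}^2=\abs\tau^2y^2\abs f^2
\]
is smooth and automorphic, hence bounded, and its mean value is
\[
\kappa=\mean q=\abs\tau^2/V .
\]
For $0<\e\le1$ put $\chi_\e=e^{i\e u}$. Since $\Delta u=0$,
\begin{equation}\label{chi}
\abs{\chi_\e}=1,\qquad\abs{\nabla\chi_\e}=O(\e),\qquad
\Delta\chi_\e=-\e^2q\,\chi_\e .
\end{equation}
Here and below, implied constants may depend on $\G,\g_1,f,w,\tau$ and on the automorphic function under discussion. They do not depend on $\e$, $r$, $R$ or the point of $\HH$.

We first show that an automorphic factor can be replaced by its mean value.

\begin{lemma}\label{decor}
Let $\psi$ be smooth and automorphic. Then
\[
A_r(\psi\chi_\e)-\mean\psi A_r(\chi_\e)\longrightarrow0
\qquad\text{as }(r,\e)\to(\infty,0).
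\]
\end{lemma}

\begin{proof}
The expression is linear in $\psi$, vanishes for constant $\psi$, and is bounded by $2\sup\abs\psi$. By Section \ref{spectral} we may therefore assume that $\Delta\psi=-\lambda\psi$ with $\lambda>0$, and that $\mean\psi=0$.

Let $g=\psi\chi_\e$ and $m(r)=A_r(g)$. By \eqref{chi}, both $g$ and $\abs{\nabla g}$ are $O(1)$, and
\[
\Delta g+\lambda g=2\nabla\psi\cdot\nabla\chi_\e+\psi\Delta\chi_\e=O(\e).
\]
Lemma \ref{ode} shows that $m(0)$ and $m'(0)$ are $O(1)$, and that
\[
E(r):=m''(r)+m'(r)+\lambda m(r)=O(\e+e^{-2r}).
\]
By variation of constants,
\[
m(r)=m_0(r)+\int_0^rK(r-s)E(s)\,ds .
\]
Here $m_0$ and $K$ solve the homogeneous equation, with initial data $(m(0),m'(0))$ and $(0,1)$ respectively. Since $\lambda>0$, there is a $\sigma\in(0,1)$ such that both roots of $X^2+X+\lambda$ have real part less than $-\sigma$. So $m_0(r)$ and $K(r)$ are $O(e^{-\sigma r})$, and therefore $m(r)=O(\e+e^{-\sigma r})$.
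\end{proof}

From now on $\e=R^{-1/2}$, where $R\ge1$.

\begin{lemma}\label{gauss}
As $R\to\infty$ we have $A_r(\chi_\e)=e^{-\kappa r/R}+o(1)$, uniformly for $0\le r\le R$.
\end{lemma}

\begin{proof}
Put
\[
m(r)=A_r(\chi_\e),\qquad h=m+m',\qquad
\eta_\e(r)=A_r(q\chi_\e)-\kappa m(r).
\]
Lemma \ref{ode} and \eqref{chi} give $h=m+O(\e)$ and
\[
h'=-\e^2(\kappa m+\eta_\e)+O(\e e^{-2r}).
\]
Consequently
\[
h'+\kappa\e^2h=-\e^2\eta_\e+O(\e^3+\e e^{-2r}).
\]
Also $h(0)=1+O(\e)$, because $u$ is bounded on the closed geodesic $C_0$. Multiply by $e^{\kappa\e^2r}$ and integrate. Since $\kappa\ge0$ and $\e^2R=1$, we obtain for $0\le r\le R$
\[
\abs{h(r)-e^{-\kappa r/R}}
\le O(\e)+\frac1R\int_0^R\abs{\eta_\e(s)}\,ds
=O(\e)+\int_0^1\abs{\eta_\e(R\theta)}\,d\theta .
\]
The last integrand is at most $2\sup q$. It tends to $0$ for each $\theta>0$, by Lemma \ref{decor} with $\psi=q$. Hence the integral tends to $0$.
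\end{proof}

\begin{prop}\label{integral}
For every smooth automorphic $\psi$,
\[
\lim_{R\to\infty}e^{-R}\int_{C_R}\psi\chi_\e\,dv=\ell\,\mean\psi\,e^{-\kappa}.
\]
\end{prop}

\begin{proof}
By \eqref{collar}, the expression under the limit equals
\[
\ell\int_0^RA_{R-s}(\psi\chi_\e)\,(e^{-s}+e^{s-2R})\,ds .
\]
The integrand is bounded by $2e^{-s}\sup\abs\psi$. For fixed $s$ it tends to $\mean\psi e^{-\kappa}e^{-s}$, by Lemmas \ref{decor} and \ref{gauss}. Now use dominated convergence.
\end{proof}

\section{Asymptotics of summatory functions}

We now pass from the collar to the orbit points that it contains.

\begin{proof}[Proof of Theorem \ref{C}]
Let $G=\chi_\e\mathbf 1_{\{\rho\le R\}}$. Since $u(\g w)=\Re(\bar\tau P(\g))$, the sum in the theorem is
\[
S(R,\tau)=\sum_{\g\in\GG}G(\g w).
\]
Fix $0<\delta<1$. Choose a smooth function $k\ge0$ on $\HH$ with integral $1$, supported within distance $\delta$ of $w$. Then
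\[
\psi(z)=\sum_{\g\in\G}k(\g^{-1}z)
\]
is smooth and automorphic, with $\mean\psi=1/V$. If $g$ is bounded, measurable and supported in a collar, unfolding gives
\begin{equation}\label{unfold}
\int_{\G_1\backslash\HH}\psi g\,dv
=\sum_{\g\in\GG}\int_\HH k(\g^{-1}z)\,g(z)\,dv(z).
\end{equation}

Suppose that $z$ is within distance $\delta$ of $\g w$. Then $\abs{\rho(z)-\rho(\g w)}\le\delta$, and $\chi_\e(z)-\chi_\e(\g w)=O(\e)$ by \eqref{chi}. According as both, one or neither of the two points lies in $\{\rho\le R\}$, we find
\[
\abs{G(\g w)-G(z)}\le
O(\e)\,\mathbf 1_{\{\rho(z)\le R\}}
+\mathbf 1_{\{R-\delta<\rho(z)\le R+\delta\}}.
\]
Integrate this against $k(\g^{-1}z)\,dv(z)$, sum over $\GG$, and apply \eqref{unfold}. With $I(R)=\int_{C_R}\psi\,dv$, the result is
\[
\abs{S(R,\tau)-\int_{C_R}\psi\chi_\e\,dv}
\le O(\e)\,I(R)+I(R+\delta)-I(R-\delta).
\]
Proposition \ref{integral} evaluates the integral on the left. Its case $\tau=0$ gives $I(R)\sim\ell e^R/V$. Hence
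\[
\limsup_{R\to\infty}\abs{e^{-R}S(R,\tau)-\frac\ell V\,e^{-\kappa}}
\le\frac\ell V\,(e^\delta-e^{-\delta}).
\]
The left side does not depend on $\delta$, so it is zero.
\end{proof}

\section{The limit distribution of modular symbols}

As in \cite{Ris}, the final statement allows any base point $w\in\HH$. By \eqref{cosh},
\[
H_w(\g):=\abs{aw+b}\abs{cw+d}=\Im(w)\cosh\rho(\g w).
\]
Put $[\g,f]_w=\sqrt{V/(2\log H_w(\g))}\,P(\g)$ when $H_w(\g)>1$, and $[\g,f]_w=0$ for the finitely many other cosets.

\begin{theorem}\label{main}
Let $\g$ be chosen uniformly among the cosets in $\GG$ with $H_w(\g)\le T$. As $T\to\infty$, the random variable $[\g,f]_w$ converges in distribution to the law on $\C$ with density $\frac1{2\pi}e^{-(x^2+y^2)/2}$.
\end{theorem}

\begin{proof}
Define $R$ by $T=\Im(w)\cosh R$. Then $R=\log T+O(1)$, and $H_w(\g)\le T$ is equivalent to $\rho(\g w)\le R$. By Theorem \ref{C} with $\tau=0$, the number of these cosets is
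\begin{equation}\label{count}
S(R,0)\sim\frac{\ell e^R}{V}\sim\frac{2\ell}{V\,\Im w}\,T .
\end{equation}
Let $Y_T=\sqrt{V/(2R)}\,P(\g)$. By Theorem \ref{C} again, for every $\tau\in\C$,
\[
\mathbb E\,e^{i\Re(\bar\tau Y_T)}
=\frac{S\bigl(R,\tau\sqrt{V/2}\,\bigr)}{S(R,0)}
\longrightarrow e^{-\abs\tau^2/2}.
\]
The limit is the characteristic function of the stated law. By L\'evy's continuity theorem, $Y_T$ converges to that law in distribution.

By \eqref{count}, the event $T/\log T<H_w(\g)\le T$ has probability tending to $1$. On this event, for large $T$,
\[
[\g,f]_w=Y_T\sqrt{R/\log H_w(\g)},
\]
and the square root tends to $1$ uniformly. By Slutsky's lemma, $[\g,f]_w$ has the same limit law as $Y_T$.
\end{proof}

Taking real or imaginary parts gives the one-dimensional version.

\begin{corollary}\label{real}
In the situation of Theorem \ref{main}, each of $\Re[\g,f]_w$ and $\Im[\g,f]_w$ converges in distribution to the standard normal law on $\R$.
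\end{corollary}

For $w=i$ we have $H_w=H$ and $[\g,f]_w=[\g,f]$. The limit laws give no mass to the boundary of a rectangle or an interval. Theorems \ref{A} and \ref{B} therefore follow from Theorem \ref{main} and Corollary \ref{real}.

\end{document}
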